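\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\cPf}{\mathcal{P}\!\mathit{f}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The non-pfaffian cubic fourfolds of discriminant 14}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auel proved that a smooth cubic fourfold of discriminant 14 that is not pfaffian must contain two disjoint planes. We give a necessary and sufficient condition: a smooth cubic fourfold is not pfaffian exactly when the lattice generated by its planes and its discriminant 14 markings belongs to an explicit list. We also show that the pfaffian cubics with two disjoint planes form exactly eight irreducible families, and that every smooth cubic fourfold with more than 81 planes is pfaffian. The number 81 is optimal.
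\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{cubic fourfold} we mean a smooth complex cubic hypersurface $X\subset\P^5$. It is \emph{pfaffian} if its equation is the pfaffian of an alternating $6\times6$ matrix of linear forms. Such cubics are rational by Beauville and Donagi \cite{BD}, and they are the cubics containing a quintic del Pezzo surface \cite{Be}. In the moduli space $\cC$ they form a dense subset $\cPf$ of Hassett's divisor $\cC_{14}$ \cite{Ha}. This divisor also contains the locus $\cC_\Pi$ of cubics with two disjoint planes, which is one of the five components of $\cC_8\cap\cC_{14}$ \cite{ABBV}. Tregub \cite{Tr} showed that the general member of $\cC_\Pi$ is not pfaffian. Using Brill--Noether theory on K3 surfaces, Auel \cite[Thm.~1]{Au} proved that
\[
\cC_{14}\smallsetminus\cPf\ \subset\ \cC_\Pi .
\]
The inclusion is strict. Bolognesi, Russo, and Staglian\`o \cite{BRS} found a pfaffian cubic with two disjoint planes, and Auel \cite[Ex.~5.1]{Au} placed it in a family of codimension 3.

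\smallskip

Which members of $\cC_\Pi$, then, fail to be pfaffian? To state the answer, let $A(X)=H^4(X,\Z)\cap H^{2,2}(X)$, let $h$ be the hyperplane class, and equip $L(X)=A(X)/\Z h^2$ with the form
\[
x\cdot y=3(x.y)-(x.h^2)(y.h^2).
\]
Up to sign, its vectors of norm 8 are the planes in $X$, and its vectors of norm 14 are the markings of discriminant 14. Let $N(X)\subset L(X)$ be the sublattice generated by all vectors of these two norms. We do not saturate it.

We need three constructions. For a partition $\lambda=(n_1,\dots,n_k)$, take $|\lambda|=\sum n_i$ generators of norm 8, divided into blocks of sizes $n_i$, with product $2$ within a block and $-1$ between blocks. Let $C(\lambda)$ be the resulting lattice modulo its radical. Exponents denote repeated parts, and containment of partitions means containment of Young diagrams.

Next, write the roots of $A_2$ as $\pm\eps_1,\pm\eps_2,\pm\eps_3$ with $\sum\eps_i=0$. For a root lattice $R$, a homomorphism $\psi\colon R\to A_2$, and a subgroup $Y\subset A_2$, put
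\[
B(R,\psi,Y)=\{(y,v)\in A_2\oplus R(3)\;:\;y-\psi(v)\in Y\}.
\]
Here $R(3)$ is $R$ with its form tripled. We write $2A_2$ for $\{2y: y\in A_2\}$.

Finally, the 27 lines on a cubic surface, with products $4$, $-2$, $1$ for equal, incident, and skew lines, generate the lattice $G_{27}\cong E_6^\vee(3)$ modulo the radical. Let $G_{15}$ and $G_9$ be the sublattices generated by the 15 lines outside a double-six and by the 9 lines of a trihedral pair.

\begin{theoremintro}\label{thm:main}
A cubic fourfold $X$ is not pfaffian if and only if $N(X)$ is isometric to one of the following lattices.
\begin{enumerate}
\item[(I)] $C(\lambda)$, where either $0\le|\lambda|\le20$ and $\lambda$ contains none of the twelve partitions
\begin{equation}\label{eq:twelve}
\begin{gathered}
(1^7),\ (2^4,1^2),\ (3^3,2^2),\ (4,3^2,1^3),\ (4^2,3^2,1),\ (5^2,2,1^3),\ (5^2,4,2,1),\\
(5^2,2^3),\ (7,6,3,2,1),\ (9,4,2,1^3),\ (9,4,2^3),\ (9,4^2,2,1),
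\end{gathered}
\end{equation}
or $\lambda$ is one of the nine partitions
\begin{equation}\label{eq:nine}
\begin{gathered}
(1^9),\ (2^6),\ (3^5),\ (4^3,1^3),\ (4^4,1),\ (6^2,2^3),\\
(10,4,2,1^3),\ (10,4,2^3),\ (10,4^2,2,1).
\end{gathered}
\end{equation}
\item[(II)] $B(R,\psi,Y)$, where one of the following holds:
\begin{enumerate}
\item[(a)] $Y=0$, all components of $R$ are $A_1$ or $A_2$, and $\psi$ maps roots to roots;
\item[(b)] $Y=2\Z\eps_1$, all components of $R$ are $A_1$, and $\psi$ maps roots into $\{\pm\eps_1,\pm\eps_2\}$;
\item[(c)] $Y=2A_2$, all components of $R$ are $A_1$, $A_2$, $A_3$, or $D_4$, and $\psi$ maps no root into $2A_2$.
\end{enumerate}
\item[(III)] $A_2\otimes G_9$, $A_2\otimes G_{15}$, or $A_2\otimes G_{27}$.
\end{enumerate}
Thus $\cC_{14}\smallsetminus\cPf$ consists precisely of those $X\in\cC_\Pi$ for which $N(X)$ is on this list.
\end{theoremintro}

Every lattice of rank at most 10 on the list occurs as $N(X)$, and so does $A_2\otimes G_{27}$. We do not decide which of the others occur, and the equivalence does not depend on this.

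The proof starts from Auel's results. They imply that $X$ is not pfaffian exactly when every discriminant 14 marking comes from a pair of disjoint planes. We turn this into an incidence axiom for the planes of $X$ (Lemma~\ref{lem:axiom}) and classify the configurations that satisfy it. The method is modeled on the theory of near polygons and their quads, due to Shult and Yanushka \cite{SY}, with Cameron's characterization of dual polar spaces \cite{Ca} and the classification of near hexagons in \cite{BCHW} as the closest precedents. Our configurations can be degenerate or disconnected, so we argue directly.

We prove two further results. The first measures the difference between the two sides of Auel's inclusion. Let $\cD_\Delta\subset\cC_\Pi$ be the locus where $A(X)$ primitively contains the following lattice of discriminant $\Delta$:
\[
\begin{array}{c|cccc}
 &h^2&P&P'&T\\\hline
h^2&3&1&1&4\\
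P&1&3&0&a\\
P'&1&0&3&b\\
T&4&a&b&10
\end{array}
\qquad\qquad
\begin{array}{c|c||c|c}
\Delta&(a,b)&\Delta&(a,b)\\\hline
48&(3,3)&82&(0,1)\\
66&(0,0)&90&(2,2)\\
70&(2,3)&94&(1,2)\\
76&(1,3)&96&(1,1)
\end{array}
\]
The family in \cite[Ex.~5.1]{Au} is $\cD_{66}$.

\begin{theoremintro}\label{thm:eight}
The closure of $\cPf\cap\cC_\Pi$ has exactly eight irreducible components, namely the divisors $\cD_\Delta\subset\cC_\Pi$. Every member of these divisors with at most three planes is pfaffian. However, $\cC_{14}\smallsetminus\cPf$ meets $\cD_{90}$ and is not locally closed.
\end{theoremintro}

Second, although disjoint planes are the only obstruction in $\cC_{14}$, a cubic with many planes is always pfaffian. By Degtyarev, Itenberg, and Ottem \cite{DIO}, the number of planes can be as large as 405.

\begin{theoremintro}\label{thm:81}
Every cubic fourfold with more than 81 planes is pfaffian. There is a non-pfaffian cubic fourfold in $\cC_{14}$ with exactly 81 planes.
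\end{theoremintro}

For instance, every smooth cubic $f(x_0,x_1,x_2)+g(x_3,x_4,x_5)=0$, including the Fermat cubic, contains at least 243 planes \cite{Ko} and is therefore pfaffian.

\section{Planes and markings of discriminant 14}

\subsection{The lattice $L(X)$}
The lattice $L(X)$ is even and positive definite, of rank at most 20. The norm $x\cdot x$ is the discriminant of $\langle h^2,x\rangle$, so nonzero vectors have norm at least 8 \cite{Ha}. The degree induces a homomorphism $\delta\colon L(X)\to\Z/3$ with
\[
x\cdot y\equiv-\delta(x)\delta(y)\pmod 3 .
\]
The planes in $X$ correspond bijectively to the classes in $A(X)$ of degree 1 and self-intersection 3. Two distinct planes have intersection number $-1$, $1$, or $0$ according as they meet in a line, in a point, or not at all. For both facts see \cite[\S3]{Vo} and \cite[\S2]{DIO}.

We therefore identify planes with the vectors $p\in L(X)$ of norm 8 with $\delta(p)=1$. Define the \emph{distance} $d(p,q)=2-\dim(p\cap q)$, where $\dim\emptyset=-1$. Then
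\[
p\cdot q=8,\,-4,\,2,\,-1\qquad\text{for}\qquad d(p,q)=0,\,1,\,2,\,3 .
\]

Call a vector of norm 14 \emph{split} if it is a sum of two vectors of norm 8. By the formulas above, a split vector $u\in L(X)$ with $\delta(u)=1$ has the form $-p-p'$ for disjoint planes $p,p'$. Call a positive definite even lattice \emph{split} if its nonzero vectors have norm at least 8 and all its vectors of norm 14 are split.

\subsection{A numerical criterion}
The next statement is implicit in \cite{Au}. We use two results from that paper about the polarized K3 surface $(S,H)$ associated to a discriminant 14 marking of $X$. If $(S,H)$ is Brill--Noether general, then $X$ is pfaffian \cite[Prop.~4.2]{Au}. If not, then $S$ has a line bundle $J$ with $J.H=7$ and $J^2=2$ \cite[Thms.~1.7, 4.4]{Au}.

\begin{prop}\label{prop:criterion}
A cubic fourfold $X$ is not pfaffian if and only if $L(X)$ is split, equivalently, if and only if $N(X)$ is split.
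\end{prop}

\begin{proof}
The last equivalence is clear. Suppose that $X$ is not pfaffian, and let $u$ have norm 14. The corresponding marking $K$ has a basis $h^2,Z$ with $Z.h^2=2$ and $Z.Z=6$. On the associated K3 surface, the class $H-2J$ lies in $H^\perp$, has square $-6$, and pairs evenly with $H^\perp$. It gives a class $v\in K^\perp\cap A(X)$ with $v.v=6$ and $v/2\in(K^\perp)^\vee$.

The discriminant groups of $K$ and $K^\perp$ are cyclic of order 14, and $Z/2$ and $v/2$ represent their elements of order 2. Since $H^4(X,\Z)$ is unimodular, the classes $(Z\pm v)/2$ are integral. They have norm 8 in $L(X)$ and their sum is $\pm u$, so $u$ is split.

Conversely, let $X$ be defined by the pfaffian of $M$. By smoothness, $M$ has rank 4 at each point of $X$. The cokernel of $M\colon\OO_X(-1)^6\to\OO_X^6$ is a rank 2 bundle $E$ with $c_1(E)=2h$, and $c_2(E)$ is the class of a quintic del Pezzo surface \cite[\S9]{Be}. This class has self-intersection 13 \cite[\S4]{Ha}, hence norm 14 in $L(X)$.

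If it is split, then $c_2(E)=h^2+P+P'$ for disjoint planes $P,P'$, and so $(c_1^2-c_2)(E|_P)=4-4=0$. Hence the lines $\P(\ker M_x)$, for $x\in P$, sweep out at most a surface. They form a 2-dimensional family because $\det E$ is ample, so this surface is a plane $\P(W)$. Then $M$ embeds $(W\otimes\OO_P)/E^\vee|_P\cong\OO_P(2)$ in $\OO_P(1)^6$, which is impossible.
\end{proof}

\subsection{Existence}\label{subsec:exist}
Let $\Lambda$ be a positive definite lattice of rank $\rho$, with $2\le\rho\le20$, whose discriminant group has $\ell$ generators. Assume that $\Lambda$ has no vectors of norm 2, and has a vector $h^2$ of norm 3 with even orthogonal complement. Building on \cite{La,Lo}, Yang and Yu \cite[Thm.~1.1, the remarks following it, and \S4]{YY} prove the following. The locus of cubic fourfolds with a primitive embedding $\Lambda\subset A(X)$ preserving $h^2$ is nonempty if $\rho+\ell\le22$. It is closed and irreducible of codimension $\rho-1$ if $\rho+\ell\le20$. By the local Torelli theorem, a very general member has $A(X)=\Lambda$.

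\begin{lemma}\label{lem:exist}
Let $L$ be a positive definite even lattice of rank $r\geq1$ and minimum at least 8, generated by vectors whose norms and products are all $\equiv-1\pmod3$. If $r\le10$, or if $L=A_2\otimes G_{27}$, then $L\cong L(X)$ for some cubic fourfold $X$.
\end{lemma}

\begin{proof}
Fix a generator $p$, and lift $x\mapsto-x\cdot p \bmod 3$ to a homomorphism $e\colon L\to\Z$. Then $x\cdot y\equiv-e(x)e(y)\pmod 3$. On $\Lambda=\Z h^2\oplus L$ set $h^2.h^2=3$, $h^2.x=e(x)$, and $x.y=(x\cdot y+e(x)e(y))/3$. This lattice satisfies the assumptions above and induces the given form on $L$. Its discriminant is $3^{1-r}\det L$. If $r\le10$, then $\rho+\ell\le22$. For $A_2\otimes G_{27}$ we have $r=12$ and $\det L=3^{16}$, so $\rho+\ell\le13+5$.
\end{proof}

\section{Three families of split lattices}

\subsection{Lattices from partitions}
For a nonempty partition $\lambda$, put $\sigma(\lambda)=\sum n_i/(n_i+2)$. A vector $a\in\Z^{|\lambda|}$ with block sums $t_i$ and total sum $s$ has norm
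\begin{equation}\label{eq:F}
F(a)=6\sum_p a_p^2+3\sum_i t_i^2-s^2\ \ge\ \Bigl(\frac3{\sigma}-1\Bigr)s^2
\end{equation}
by Cauchy--Schwarz. Equality holds exactly when the coordinates are proportional to $1/(n_i+2)$. So $F$ is definite for $\sigma<3$ and indefinite for $\sigma>3$. For $\sigma=3$ it is semidefinite, and its radical is generated by a vector of total sum $3m$, where $m=\operatorname{lcm}(n_i+2)$.

For $s\geq0$, let $f_\lambda(s)$ be the minimum of $F$ on vectors of total sum $s$. If $\lambda\subset\mu$, then $f_\lambda\ge f_\mu$. On a block of size $n$ with sum $t$, the quantity $6\sum a_p^2+3t^2$ is smallest when the coordinates differ by at most 1. This minimum is an even convex function of $t$. For $t=qn+r$ with $q\geq0$ and $1\le r\le n$, it increases by $6(q(n+2)+r)+3$ in passing from $t-1$ to $t$. For $j\geq1$ put
\[
c_j=\#\{\,i: j\not\equiv0,-1 \bmod (n_i+2)\,\},\qquad s_j=c_1+\dots+c_j,\qquad s_0=0 .
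\]
Then $f_\lambda(s)+s^2$ is the sum of the $s$ smallest terms of the list in which $6j+3$ appears $c_j$ times. That is, $f_\lambda(0)=0$ and
\begin{equation}\label{eq:rec}
f_\lambda(s)=f_\lambda(s_{j-1})+(s-s_{j-1})(6j+3-s-s_{j-1})\qquad(s_{j-1}\le s\le s_j).
\end{equation}
In particular, $f_\lambda$ is concave on each of these intervals. We also allow parts equal to $\infty$, which count towards every $c_j$.

\begin{table}[ht]
\footnotesize
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|l|l|l|l}
&\mu&c_1,c_2,\dots&f_\mu(s_1),f_\mu(s_2),\dots&\sigma_{\max}\\\hline
1&(\infty^4)&4,4,4,4&20,32,36,32&20/7\\
2&(\infty^3,1^2)&5,3,3,5,3,3&20,26,32,32,26,20&35/12\\
3&(\infty^2,2^2,1)&5,4,2,3,4,4&20,24,26,32,36,32&131/45\\
4&(\infty,5,3,2,1)&5,4,3,3,3,3,3,3,3,4&20,24,24,24,24,24,24,24,24,20&6851/2310\\
5&(6^2,3,2,1)&5,4,3,3,3,4,2&20,24,24,24,24,20,18&44/15\\
6&(8,4^2,2,1)&5,4,3,4,2,2,4,3,3,4,1&20,24,24,20,18,20,24,24,24,20,20&89/30\\
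7&(\infty,3^3,1)&5,4,4,2,1,4,5,4,1,2,4&20,24,20,18,20,32,32,20,18,20,24&89/30\\
8&(\infty,3,2^3)&5,5,2,1,4,5,2,2,4&20,20,18,20,32,32,30,32,36&383/130\\
9&(8,4,2^3)&5,5,2,2,4,4,2,2,4,4,1&20,20,18,20,24,20,18,20,24,20,20&89/30\\
10&(\infty^2,1^4)&6,2,2,6,2,2,6&18,20,26,32,30,32,26&44/15\\
11&(\infty,3,2,1^3)&6,3,2,4,2,3,5,2,2,5&18,18,20,24,26,32,32,30,32,32&207/70\\
12&(8,4,2,1^3)&6,3,2,5,2,2,5,2,2,5,1&18,18,20,20,18,20,20,18,20,20,20&89/30\\
13&(3^3,1^3)&6,3,3,3&18,18,18,18&14/5
\end{array}
\]
\caption{Values computed from \eqref{eq:rec}. The last column is the maximum of $\sigma(\lambda)$ over $\lambda\subset\mu$ with $|\lambda|\le20$.}
\label{tab}
\end{table}

\begin{lemma}\label{lem:table}
Suppose that $\lambda$ contains none of the partitions \eqref{eq:twelve}. If $|\lambda|\le21$, then $\sigma(\lambda)<3$. If $|\lambda|\le20$, then $f_\lambda(s)>14$ for all $s\ge3$.
\end{lemma}

\begin{proof}
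Write $n_1\ge\dots\ge n_k$. Avoiding $(1^7)$ means that $k\le6$. Avoiding the other eleven partitions places $\lambda$ inside some $\mu$ of Table~\ref{tab}, as follows.
\begin{itemize}
\item For $k\le4$, use row 1.
\item For $k=5$ and $n_5=1$, use row 2 if $n_4=1$ and row 7 if $n_4\ge3$. If $n_4=2$, use row 3, rows 4--5, or row 6 according as $n_3=2$, $n_3=3$, or $n_3\ge4$.
\item For $k=5$ and $n_5\ge2$, we have $n_3=2$. Use rows 8--9.
\item For $k=6$, we have $n_4=1$. Use row 10, rows 11--12, or row 13 according as $n_3=1$, $n_3=2$, or $n_3\ge3$.
\end{itemize}
Since $n/(n+2)$ is concave, the largest $\sigma$ in size at most 20 or 21 is obtained by keeping the finite parts of $\mu$ and making the others as equal as possible. This gives the last column for size 20, and a value below 3 in each row for size 21.

In each row $f_\mu(3)=18$. By concavity, $f_\lambda(s)\ge f_\mu(s)\ge18$ from $s=3$ up to the last tabulated $s_j$. Beyond that value we have $(3/\sigma_{\max}-1)s^2>14$, and \eqref{eq:F} applies.
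\end{proof}

\begin{prop}\label{prop:partitions}
The lattices of type \textup{(I)} are split. Conversely, suppose that $C(\lambda)$ is positive definite of rank at most 20, and that each of its vectors of norm 14 is, up to sign, a sum of two of the given generators. Then $\lambda$ is as in \textup{(I)}.
\end{prop}

\begin{proof}
The partitions \eqref{eq:nine} have $\sigma=3$. So up to sign, each vector of $C(\lambda)$ has a representative with $0\le s\le3m/2$. In this range $f_\lambda(s)=9s-s^2$ for $(1^9)$, and for the other eight $f_\lambda$ agrees with the function in row 6, 9, or 12. Together with Lemma~\ref{lem:table}, this shows that in type (I) each vector of norm at most 14 has a representative with $|s|\le2$. Then $3\sum t_i^2\ge3|s|\ge s^2$, so $\sum a_p^2\le2$. If the vector is nonzero, it is up to sign a generator, or the sum or difference of two generators. Hence $C(\lambda)$ is split.

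For the converse, we have $\sigma\le3$ and $|\lambda|\le21$. If $\lambda$ contains none of \eqref{eq:twelve}, then $\sigma<3$ by Lemma~\ref{lem:table}, so $|\lambda|$ equals the rank and we are done. Otherwise $\lambda$ contains some $\mu$ from \eqref{eq:twelve}. By \eqref{eq:rec} we have $f_\mu(s)=14$ for
\[
s=7,\ 10,\ 13,\ 16,\ 16,\ 19,\ 19,\ 22,\ 25,\ 34,\ 34,\ 34,
\]
respectively. The total sum modulo 3 is well defined on $C(\lambda)$, and here $s\equiv1$. So a vector attaining this value equals minus the sum of two generators, and the radical contains a vector of total sum $s+2$. Hence $\sigma(\lambda)=3$, and every $n_i+2$ divides $(s+2)/3$.

For $s=7$ this gives $\lambda=(1^9)$. In the other cases, round each part of $\mu$ up to the least $n$ such that $n+2$ divides $(s+2)/3$. The result $\bar\mu$ is still contained in $\lambda$. For $s=19$ and $s=25$ it has $\sigma>3$, which is impossible. In the remaining eight cases $\bar\mu$ is in \eqref{eq:nine}, and $\sigma(\bar\mu)=3$ forces $\lambda=\bar\mu$.
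\end{proof}

\subsection{Lattices from root systems and cubic surfaces}

\begin{prop}\label{prop:roots}
The lattices of types \textup{(II)} and \textup{(III)} are split.
\end{prop}

\begin{proof}
In type (II), the vector $(y,v)$ has norm $y^2+3v^2$. If $v=0$, then $y\in2A_2$, and the norm is divisible by 8. If $v$ is a root, then $y\notin2A_2$, so $y^2\ne0,8$. Hence the minimum is at least 8, and a vector of norm 14 has $y^2=2$ and $v^2=4$.

In our lattices $R$, each vector $v$ of norm 4 is a sum $\alpha+\beta$ of two roots. Indeed, $A_1$ and $A_2$ have no such vectors, and for $A_3=D_3$ and $D_4$ this is clear in coordinates. The vectors $\psi(\alpha)$, $\psi(\beta)$, $y$ represent the three nonzero classes of $A_2/2A_2$. The root $y$ is uniquely a sum $\eps+\eps'$ of two roots, which we order so that $\eps\equiv\psi(\alpha)$ and $\eps'\equiv\psi(\beta)$. Then
\[
(y,v)=(\eps,\alpha)+(\eps',\beta),
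\]
and it suffices to check that $\eps-\psi(\alpha)\in Y$. In case (a), uniqueness gives $\eps=\psi(\alpha)$. In case (b), after exchanging $\alpha$ and $\beta$ if necessary, both $\eps$ and $\psi(\alpha)$ lie in $\{\pm\eps_1\}$. In case (c) there is nothing to check.

In type (III), the lattice $G=G_\nu\subset E_6^\vee(3)$ is even of minimum 4, and $A_2\otimes G$ is the lattice of triples $(g_1,g_2,g_3)\in G^3$ with sum zero. Its minimum is 8. A triple with a zero entry has norm divisible by 4. So, after reordering, a triple of norm 14 has entries of norms $4,4,6$, and it equals $(g_1,0,-g_1)+(0,g_2,-g_2)$.
\end{proof}

Each lattice in Theorem~\ref{thm:main} is generated by vectors of norm 8 whose products are $\equiv-1\pmod 3$. In type (II) these have the forms $(\eps_i,\alpha)$ and $(-2\eps_i,0)$, and in type (III) they are the $\eps_i\otimes g$ with $g$ a line. Lemma~\ref{lem:exist} therefore gives the existence statement made after Theorem~\ref{thm:main}.

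\section{Configurations of planes on non-pfaffian cubic fourfolds}

In this section $X$ is not pfaffian. By Proposition~\ref{prop:criterion}, $N(X)$ is generated by planes, so it is determined by their mutual distances.

\subsection{Triples and quads}
Call planes $p,q$ \emph{adjacent}, or \emph{neighbors}, and write $p\sim q$, if they meet in a line. The $\P^3$ that they span then cuts out the third plane $-p-q$. We call $\{p,q,-p-q\}$ a \emph{triple}. Since a triple sums to zero, its products with any other plane are $(-4,2,2)$ or $(2,-1,-1)$ in some order. In other words:
\begin{equation}\tag{$*$}
\text{the distances from a triple to a plane outside it are $(1,2,2)$ or $(2,3,3)$.}
\end{equation}

\begin{lemma}\label{lem:axiom}
If $d(p,p')=3$ and $d(r,p)=d(r,p')=2$, then there is a triple $\{r,q,q'\}$ with $q\sim p$ and $q'\sim p'$.
\end{lemma}

\begin{proof}
The vector $u=p+p'-r$ has norm 14 and $\delta(u)=1$, so $u=-t-t'$ for disjoint planes $t,t'$. From $u\cdot r=-4$ and $t\cdot t'=-1$ we get $r\cdot t=r\cdot t'=2$. Also $u\cdot p=u\cdot p'=5$ and $u\cdot t=u\cdot t'=-7$. So the $2\times2$ matrix of products of $p,p'$ with $t,t'$ has all row and column sums equal to $-5$. Each row and column thus consists of $-4$ and $-1$, and we may assume that $p\sim t$ and $p'\sim t'$. The planes $q=-p-t$ and $q'=-p'-t'$ satisfy $q+q'=-r$.
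\end{proof}

Let $Q$ be the set of planes of $X$ lying in a given hyperplane. \emph{A plane adjacent to two members of $Q$ belongs to $Q$.} Indeed, if these members are adjacent, it completes their triple by $(*)$, and otherwise it meets them in two distinct lines.

Any two members of $Q$ meet. So by $(*)$, a member outside a triple of $Q$ has exactly one neighbor in that triple. If $Q$ contains two triples with no common member, we call it a \emph{quad}. A quad is a nondegenerate generalized quadrangle with three points on each line. By the classification of these \cite[\S6.1]{PT}, its adjacency graph is the incidence graph of the 9, 15, or 27 lines defining $G_9$, $G_{15}$, or $G_{27}$. In particular it is connected, and each member lies in exactly 2, 3, or 5 of its triples, respectively. Two planes at distance 2 span a hyperplane, so distinct quads share at most a triple.

\begin{lemma}\label{lem:quad}
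Suppose that $q$ lies in distinct triples $\tau,\tau'$ and is disjoint from a plane $w$. Then $\tau\cup\tau'$ lies in a quad, and this quad contains a neighbor of $w$.
\end{lemma}

\begin{proof}
The two triples span a hyperplane. Let $Q$ be its set of planes. By $(*)$, there are $r\in\tau$ with $d(r,w)=2$ and $p\in\tau'\smallsetminus\{q\}$ with $d(p,w)=3$, and then $d(r,p)=2$. Lemma~\ref{lem:axiom} gives a triple $\{r,a,b\}$ with $a\sim w$ and $b\sim p$. As $b$ is adjacent to $r$ and $p$, this triple lies in $Q$. It does not contain $q$, since all its members meet $w$. Since $q$ is the only neighbor of $r$ in $\tau'$, it has no member in common with $\tau'$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $Q$ be a quad. Each plane $w\notin Q$ has a unique neighbor $\pi(w)\in Q$, and $d(w,x)=1+d(\pi(w),x)$ for all $x\in Q$. If another quad contains a plane $x\in Q$, then it shares with $Q$ a triple through $x$.
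\end{lemma}

\begin{proof}
By $(*)$, the plane $w$ is adjacent to, or disjoint from, some $q\in Q$. In the second case, apply Lemma~\ref{lem:quad} to two triples of $Q$ through $q$. So $w$ has a neighbor in $Q$, and only one because $w\notin Q$.

If $x\sim\pi(w)$, then $d(w,x)=2$ by $(*)$. If $d(\pi(w),x)=2$, let $z\in Q$ be a common neighbor of $x$ and $\pi(w)$. The triple through $x$ and $z$ contains no neighbor of $w$, and $d(w,z)=2$. Hence $d(w,x)=3$.

Finally, choose $w$ in the other quad with $d(w,x)=2$. Then $w\notin Q$, and $\pi(w)$ is adjacent to both $w$ and $x$, so it lies in both quads.
\end{proof}

Call a triple a \emph{spine} if every plane outside it has a neighbor in it.

\begin{lemma}\label{lem:feet}
If $X$ has no spine, then each member of a quad $Q$ has a neighbor outside $Q$.
\end{lemma}

\begin{proof}
Let $Z\subset Q$ be the image of $\pi$. A triple containing $Z$ would be a spine. Pairwise adjacent planes lie in a triple, so $Z$ contains two planes $x,y$ at distance 2.

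For any such pair, we claim that all neighbors of $x$ in $Q$ lie in $Z$. Write $x=\pi(w)$ and $y=\pi(w')$. Since $d(w,y)=3$, we can arrange that $d(w,w')=3$, by replacing $w'$ with $-y-w'$ if necessary. Take a triple of $Q$ through $x$, and let $z$ be the neighbor of $y$ in it. Then $d(z,w)=d(z,w')=2$, so there is a triple $\{z,b,b'\}$ with $b\sim w$ and $b'\sim w'$. This triple is not contained in $Q$, for otherwise $b=x$ and $b'=y$ would be adjacent. Thus $z=\pi(b)\in Z$. The plane $-w-b$ is not in $Q$, since $\pi(w)\neq\pi(b)$, and
\[
(-w-b)\cdot(-x-z)=-4+2+2-4=-4 .
\]
So $-x-z\in Z$ as well, which proves the claim.

Each neighbor of $x$ in $Q$ is at distance 2 from another such neighbor, so the claim applies to it in turn. Since $Q$ is connected, $Z=Q$.
\end{proof}

\subsection{Identification of the lattice}

\begin{prop}\label{prop:spine}
If $X$ has a spine, then $N(X)$ is of type \textup{(II)(c)}.
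\end{prop}

\begin{proof}
Let $\{a_1,a_2,a_3\}$ be a spine. The vectors $\eps_i=-a_i/2$ span a copy of $A_2$ in $N(X)\otimes\Q$. By $(*)$, each other plane has the form $\eps_i+e$, where $e$ has norm 6 and is orthogonal to $A_2$. All products of planes, and all products of the $\eps_i$, are $\equiv-1\pmod3$. So the products of the vectors $e$ are divisible by 3, and these vectors generate $R(3)$ for a root lattice $R$.

Thus $N(X)\subset A_2\oplus R(3)$ surjects onto $R$. The kernel contains $2A_2$, and equals it because $N(X)$ has no vector of norm 2. Choosing a section gives $N(X)=B(R,\psi,2A_2)$. No root $\alpha$ is mapped into $2A_2$, since $(0,\alpha)$ has norm 6.

Suppose that $R$ contained $A_4$, with roots $e_i-e_j$. Two of the five vectors $\psi(e_1-e_j)$, $1\le j\le5$, would be congruent modulo $2A_2$, so a root would map into $2A_2$. Hence the components of $R$ are among $A_1$, $A_2$, $A_3$, $D_4$.
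\end{proof}

\begin{prop}\label{prop:product}
If $X$ has a quad but no spine, then $N(X)$ is of type \textup{(III)}, and $X$ contains 27, 45, or 81 planes.
\end{prop}

\begin{proof}
Let $x$ be any member of a quad. By Lemmas~\ref{lem:proj} and~\ref{lem:feet}, it is disjoint from some plane. So any two triples through $x$ lie in a quad, by Lemma~\ref{lem:quad}. Projection from $x$ maps the triples through $x$ bijectively to a finite set $\Sigma_x\subset\P^2(\C)$, which is not collinear by Lemma~\ref{lem:feet}. The lines joining two points of $\Sigma_x$ correspond to the quads through $x$. By Lemma~\ref{lem:proj}, any two of these lines meet in a point of $\Sigma_x$.

Four points in general position generate the infinite set $\P^2(\Q)$ under joins and intersections. So $\Sigma_x$ contains no such four points, which means that all its points but one are collinear. Hence there is a quad $Q$ containing all the triples through $x$ but one.

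Let $y,z\in Q$ be adjacent. The triples through $y$ outside $Q$ are partitioned by the other quads containing $y$ and $z$, and the same holds for $z$. Each quad has equally many triples through $y$ and through $z$. By connectedness, every member of $Q$ lies in exactly one triple outside $Q$.

Let $w\notin Q$ be adjacent to $x$. It lies in a quad, so $\Sigma_w$ is not collinear, and some quad $Q'$ contains $w$ but not $x$. If $Q$ and $Q'$ had a common member, they would share a triple. The neighbor of $w$ in this triple would be $x$, a contradiction. So by Lemma~\ref{lem:proj}, adjacency defines a bijection $z\mapsto z'$ from $Q$ to $Q'$, and
\[
1+d(y,z)=d(y,z')=1+d(y',z').
\]
Therefore $y'\cdot z'=y\cdot z$ and $y\cdot z'=-\frac12\,y\cdot z$. Each plane outside $Q$ lies in the unique outside triple through its image under $\pi$. Hence the planes of $X$ are exactly $z$, $z'$, and $-z-z'$ for $z\in Q$.

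Let $\nu=|Q|$, and let $g_z\in G_\nu$ be the line corresponding to $z$. Then $z\mapsto\eps_1\otimes g_z$ and $z'\mapsto\eps_2\otimes g_z$ define an isometry $N(X)\cong A_2\otimes G_\nu$.
\end{proof}

\begin{prop}\label{prop:sparse}
If $X$ has neither a quad nor a spine, then $N(X)$ is of type \textup{(I)}, \textup{(II)(a)}, or \textup{(II)(b)}, and $X$ contains at most 39 planes.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:quad}, a plane lying in two triples meets every plane.

Suppose first that some $q$ lies in two triples. Each neighbor of $q$ lies in only one triple, for otherwise its triple with $q$ would be a spine by $(*)$. Let $w_1,\dots,w_n$ be the planes at distance 2 from $q$. None of them is adjacent to a neighbor of $q$, so by $(*)$ they are disjoint from all neighbors of $q$. No two of them are disjoint, by Lemma~\ref{lem:axiom} with $r=q$. No two are adjacent, since $-w_i-w_j$ would be a neighbor of $q$.

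All distances are now known. They are realized by taking $q=(-2\eps_1,0)$, its neighbors to be $(\eps_1,\pm\alpha_i)$, and $w_j=(\eps_2,\beta_j)$, for mutually orthogonal roots $\alpha_i,\beta_j$. This is type (II)(b). As the rank is at most 20, there are at most $1+2\cdot19$ planes.

Now suppose that no plane lies in two triples. The conclusion of Lemma~\ref{lem:axiom} cannot hold, so no plane is at distance 2 from two disjoint planes. If there are no triples at all, then meeting is an equivalence relation on planes. Hence $N(X)=C(\lambda)$, with the planes as generators. By Propositions~\ref{prop:criterion} and~\ref{prop:partitions} this is type (I), and there are at most 21 planes.

Otherwise, fix a triple $\{a_1,a_2,a_3\}$. Each other plane has distances $(2,3,3)$ to it, in some order. Give color $i$ to $a_i$ and to the planes at distance 2 from $a_i$. Let $w,w'$ be distinct planes outside the triple, of colors $i,j$.

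If $i=j$, they are not disjoint, as both are at distance 2 from $a_i$. Nor are they adjacent, since $-w-w'$ would be a neighbor of $a_i$ lying in two triples. So $d(w,w')=2$. If $i\ne j$, then $d(w,w')\ne2$, since $a_i$ and $w'$ are disjoint. Thus each triple has all three colors, and planes of different colors are disjoint unless they lie in a triple.

Let $R$ have a component $A_2$ for each triple and a component $A_1$ for each remaining plane. Attach to each plane $w$ a root $\alpha_w$ of its component, so that the roots attached to a triple sum to zero. The vectors $(\eps_i,\alpha_w)$, where $i$ is the color of $w$, have the same products as the planes. This is type (II)(a), and there are at most 30 planes.
\end{proof}

\section{The non-pfaffian locus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is not pfaffian, then $N(X)$ is on the list by Propositions~\ref{prop:spine}, \ref{prop:product}, and~\ref{prop:sparse}. If $N(X)$ is on the list, then it is split by Propositions~\ref{prop:partitions} and~\ref{prop:roots}, so $X$ is not pfaffian by Proposition~\ref{prop:criterion}. In that case $X$ has a marking of discriminant 14 exactly when it contains two disjoint planes.
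\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Let $X$ be pfaffian, with disjoint planes $p,p'$. By Proposition~\ref{prop:criterion}, there is a nonsplit vector $u$ of norm 14 with $\delta(u)=1$. Let $T$ be its lift of degree 4, and put $a=T.P$ and $b=T.P'$. Then $x=u\cdot p=3a-4$ and $y=u\cdot p'=3b-4$. The vectors $u\pm p$ have norm $22\pm2x>8$, and similarly for $p'$. Hence $0\le a,b\le3$.

The lattice $L=\langle p,p',u\rangle$ has determinant $9\Delta$, where
\[
\Delta=98-\tfrac19(8x^2+2xy+8y^2),\qquad 48\le\Delta\le96 .
\]
By Gauss's bound $\min^3\le2\det$, a ternary lattice of minimum at least 8 has determinant at least 256. Since $9\Delta<4\cdot256$, the lattice $L$ is primitive in $L(X)$. We may assume that $a\le b$. If $a=0$, the change of basis $u\mapsto-u-p$ replaces $b$ by $3-b$. This leaves the eight listed pairs, so $X$ lies in some $\cD_\Delta$.

Conversely, let $L$ be given by one of these pairs. The component of $u$ orthogonal to $p$ and $p'$ has norm $\Delta/7>6$, so $L$ has minimum 8. By \S\ref{subsec:exist}, $\cD_\Delta$ is irreducible of codimension 3 in $\cC$, and its very general member has $L(X)=L$. In particular, the eight loci are distinct divisors in $\cC_\Pi$.

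If $\Delta\ge66$, then $\Delta/7>8$, so $p$ and $p'$ are the only planes in $L$. If $\Delta=48$, then any further vector of norm 8 is $\pm(u+np+n'p')$, where $(n+\frac57)p+(n'+\frac57)p'$ has norm $\frac87$. This forces $n=n'=-1$, and the resulting plane $p+p'-u$ meets both $p$ and $p'$. In either case $p,p'$ is the only disjoint pair, so $u$ is not split. Thus the very general member of $\cD_\Delta$ is pfaffian, which proves the first assertion.

If $X\in\cD_\Delta$ is not pfaffian, then $u=-r-r'$ for disjoint planes $r,r'$. These differ from $p$ and $p'$, because $u\cdot r=u\cdot r'=-7$. So $X$ has at least four planes.

Finally, Lemma~\ref{lem:exist} gives a cubic with $L(X)=C(1^4)$, which is not pfaffian. It lies in $\cD_{90}$, as we see by taking $p=p_1$, $p'=p_2$, and $u=-p_3-p_4$. So $\cC_{14}\smallsetminus\cPf$ meets the closure of $\cPf\cap\cC_\Pi$, and is not open in its own closure $\cC_\Pi$.
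\end{proof}

For Theorem~\ref{thm:81} we need one more geometric fact.

\begin{lemma}\label{lem:cones}
Suppose that a triple lies in two distinct hyperplanes $H_0,H_1$, whose planes form quads with 27 members. Then any other hyperplane through this triple contains at most 9 planes of $X$.
\end{lemma}

\begin{proof}
Hyperplane sections of $X$ have isolated singularities, and so are irreducible. We first show that $V=X\cap H_i$ is a cone. For a plane $P\subset V$, the residual quadrics cut a pencil of conics on $P$, whose base locus is the finite set $P\cap\operatorname{Sing}V$. The five triples through $P$ give five singular members, so all members are singular. As the base locus is finite, they are line pairs through a common point $v_P$, which is the only base point.

Each neighbor $P'\subset V$ of $P$ passes through $v_P$, so $v_{P'}=v_P$. Hence all 27 planes pass through one singular point $v_i$. The lines through a double point of $V$ sweep out a surface of degree at most 6, so $v_i$ is a triple point.

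The vertices $v_0,v_1$ are distinct, since $H_i$ is the tangent hyperplane at $v_i$. Both lie on the given triple, hence in $H_0\cap H_1$. Let $F$ and $l_i$ be equations of $X$ and $H_i$. Then $\partial_{v_i}F=2l_ix_i$ for linear forms $x_i$. Smoothness at $v_i$ gives $x_i(v_i)\neq0$, and we rescale so that $x_i(v_i)=1$. Comparing mixed derivatives gives $x_0(v_1)=x_1(v_0)=0$. Therefore
\[
F=x_0^2l_0+x_1^2l_1+g,
\]
where $g$ is a cubic in the linear forms vanishing at $v_0$ and $v_1$.

Any other hyperplane through the triple is $l_1=cl_0$ with $c\ne0$. In suitable coordinates it cuts out $z_0z_1l_0(y)+g'(y)=0$, where $y=(y_0,y_1,y_2)$ and $g'\neq0$. This threefold is invariant under $\C^\times$ acting with weights $(1,-1,0,0,0)$, and so is each of its finitely many planes. Since $g'\ne0$, such a plane contains at least one of the two $z$-coordinate points. If it contains both, it lies in $l_0=0$ and belongs to the triple. Otherwise it joins one of them to a line in the plane cubic $g'=0$. This gives at most $3+6$ planes.
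\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:81}]
Let $X$ be non-pfaffian. By Propositions~\ref{prop:product} and~\ref{prop:sparse}, we may assume that it has a spine. Then $N(X)=B(R,\psi,2A_2)$ as in Proposition~\ref{prop:spine}, with $R$ of rank at most 18. Outside the spine there is exactly one plane $w_\alpha=(\eps_i,\alpha)$ for each root $\alpha$. We must show that $R$ has at most 78 roots.

The lattices $A_1$, $A_2$, $A_3$, $D_4$ have 2, 6, 12, 24 roots. With no component $D_4$, there are at most $4\cdot18=72$ roots. With exactly one, the other components have total rank at most 14. They have fewer than $4\cdot14$ roots because $3\nmid14$, hence at most 54, and the total is at most 78.

Suppose that there are at least two components $D_4$. If roots $\alpha,\beta$ have product $-1$, then $\alpha+\beta$ is a root. So $\psi(\alpha)\not\equiv\psi(\beta)$ modulo $2A_2$, and $w_\alpha\sim w_\beta$. Thus the hyperplane spanned by the spine and $w_\alpha$ contains $w_\beta$, as well as $w_{-\alpha}$. It follows that the planes coming from one component of $R$ lie in a hyperplane through the spine. For a component $D_4$ they form, with the spine, a quad with 27 members, which has no room for further planes. By Lemma~\ref{lem:cones}, all components other than the two given ones are $A_1$ or $A_2$. So there are at most $48+3\cdot10=78$ roots.

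For sharpness, Lemma~\ref{lem:exist} gives a cubic fourfold with $L(X)=A_2\otimes G_{27}$. It contains the 81 planes $\eps_i\otimes g$, some of which are disjoint. It is not pfaffian by Theorem~\ref{thm:main}, so it has no other planes.
\end{proof}

\begin{example}
For $2\le n\le9$, the lattice $C(1^n)\subset C(1^9)$ is generated by $n$ pairwise disjoint planes, and it occurs as $L(X)$ by Lemma~\ref{lem:exist}. Such a cubic is pfaffian if and only if $n=7$. For $n\le6$ the lattice is of type (I). For $n=7$ the only planes are the seven independent generators, and their sum is a nonsplit vector of norm 14. For $n=8$ the vector $p_9=-(p_1+\dots+p_8)$ is a ninth plane, so $C(1^8)=C(1^9)$ is again of type (I). The sum of the first seven planes now splits as $-p_8-p_9$.
\end{example}

\end{document}
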